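\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{Self-dual quantum groups of reductive representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group which is not a torus. For $q=1$, and for every $q$ which is not a root of unity, we construct cosemisimple Hopf algebras with the comodule category of $\mathcal O_q(G)$ and a non-degenerate universal $R$-form. They do not come from any proper parabolic subgroup, and in type $A$ they give irreducible Hecke symmetries of every rank. The construction depends on tensors subject to no equation other than cyclic symmetry. We deduce that the classification of quantum groups of $GL(3)$ representation type contains that of cubic hypersurfaces of all dimensions.
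\end{abstract}

\section{Introduction and main results}

Let $G$ be a connected reductive complex group. A \emph{$G$-deformation} is a cosemisimple Hopf algebra with the same corepresentation semi-ring as $G$; the dimensions of its comodules are not prescribed. Bichon \cite{Bi1} classified the $SL(2)$-deformations and Mrozinski \cite{Mr} the $GL(2)$-deformations. In both cases the answer is given by one or two invertible matrices, up to congruence. In type $A$ and higher rank, the possible comodule categories are known \cite{KW}, and the problem amounts to finding their fibre functors, that is, Hecke symmetries \cite{Gu,PHH}. There are classifications when the dimensions are the classical ones, for $SL(3)$ \cite{Ohn} and for compact quantum groups of non-Kac type \cite{NY}. We are interested in what happens without this restriction.

The constructions that we know of in higher rank, for $q\neq1$, are Gurevich's glueing of Hecke symmetries of smaller rank \cite{Gu} and the twists attached to Belavin--Drinfeld triples \cite{CG,ESS}. In both, the fibre functor factors through a proper parabolic subgroup, and so the universal $R$-form has a large radical. One might therefore hope to classify $G$-deformations by induction on the rank, starting from \cite{Bi1,Mr}. Our first result shows that such a reduction fails in every Lie type.

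Throughout, $q$ is equal to $1$ or is not a root of unity, and $\Rep_q(G)$ is the braided category of finite-dimensional $\mathcal O_q(G)$-comodules.

\begin{theo}\label{T1}
Let $G$ be a connected reductive group which is not a torus. There is a $G$-deformation $H$, with an equivalence of braided categories
$$\mathrm{Comod}_f(H)\simeq^{\ot}\Rep_q(G),$$
whose universal $R$-form $H\ot H\to\C$ is non-degenerate in both variables.
\end{theo}

This is what we mean by \emph{self-dual}: the $R$-form embeds $H^{\rm op}$ as a dense Hopf subalgebra of the finite dual of $H$. For $q=1$, $H$ is a minimal cotriangular Hopf algebra. Etingof and Gelaki \cite{EG} introduced minimality in their study of fibre functors that preserve dimensions.

Recall that a Hecke symmetry on $V$ is a solution $R$ of the braid equation with $(R-q)(R+q^{-1})=0$. It has \emph{rank $N$} if its $N$-th exterior power is a line and the next one is zero. We call it \emph{irreducible} if no subspace $0\neq Z\subsetneq V$ satisfies $R(Z\ot V)=V\ot Z$ or $R(V\ot Z)=Z\ot V$. A glued symmetry is never irreducible.

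\begin{cor}\label{C1}
\begin{enumerate}
\item The fibre functor of $H$ does not factor through restriction to a proper parabolic subalgebra of $U_q(\mathfrak g)$. If $q=1$, it does not factor through any proper closed subgroup of $G$.
\item For every $N\geq2$ there are irreducible Hecke symmetries of rank $N$ with parameter $q$.
\end{enumerate}
\end{cor}

These examples come in large families, which we can classify for $GL(3)$.

\begin{theo}\label{T2}
Let $m\geq1$. To every non-zero cyclically invariant tensor $\theta\in(\C^m)^{\ot3}$ one can attach a self-dual $GL(3)$-deformation $\cH(\theta)$, whose fundamental comodule carries an irreducible Hecke symmetry $R(\theta)$ on $\C^{2m+7}$, in such a way that:
\begin{enumerate}
\item $R(\theta)$ and $R(\theta')$ are conjugate if and only if $\theta$ and $\theta'$ lie in the same $GL_m(\C)$-orbit;
\item the isomorphism class of $\cH(\theta)$ depends only on the orbit of $\theta$, and each isomorphism class arises from at most two orbits.
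\end{enumerate}
\end{theo}

Symmetric tensors are cyclically invariant, so classifying the $GL(3)$-deformations is at least as hard as classifying cubic hypersurfaces. The orbits above depend on at least $(m^3+2m)/3-m^2$ parameters. Thus the number of parameters grows at least like the cube of the dimension of the fundamental comodule, whereas a description by finitely many matrices of that size, as in \cite[Theorems 1.2 and 1.3]{Mr}, allows only quadratic growth.

The proof starts from a fibre functor on a Levi subgroup of semisimple rank one, of the kind found in \cite{Bi1,Mr}. We twist it in the directions of all the other simple roots and of their opposites at once. The first order terms are modelled on the Cremmer--Gervais solution \cite{CG}, and the obstruction theory is that of Drinfeld \cite{Dr} and Davydov \cite{Da}. The new point is that a bilinear form of large rank has large isotropic subspaces. These define a grading in which all the obstructions have too high a degree to be non-zero. The estimate rests on a resolution due to Bichon \cite{Bi3}.

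We do not obtain a classification of all $G$-deformations. Our examples have the same dimension functions as the functors they are twisted from, and we say nothing about compact forms.

Section 2 introduces the untwisted Hopf algebra, and Section 3 constructs the twist. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section 4, and Theorem \ref{T2} in Section 5. The vanishing lemma is proved in the appendix.

\smallskip
We work over $\C$, and refer to \cite{Mo} for Hopf algebras and to \cite{Ja} for quantum groups. Let $P$ be the character lattice of a maximal torus of $G$. We give it a rational invariant form for which the roots have positive even square length. We write $q=e^h$ and $q^x=e^{hx}$, with $h=0$ if $q=1$. Then $\cC=\Rep_q(G)$ is the category of finite-dimensional $P$-graded modules of type $1$ over $U_q(\mathfrak g)$, where
$$\Delta(E_\beta)=E_\beta\ot1+K_\beta\ot E_\beta,\qquad \Delta(F_\beta)=F_\beta\ot K_\beta^{-1}+1\ot F_\beta .$$
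For $q=1$ we use $U(\mathfrak g)$ and put $K_\beta=1$. The braiding of $\cC$ is denoted by $c$. The Hopf algebra of a fibre functor is the one given by Tannaka--Krein reconstruction; its linear dual is the algebra of natural endomorphisms of the functor.

\section{The Hopf algebra $\cH(0)$}

Fix a simple root $\alpha$ which is long in its irreducible component, and put $p=q^{(\alpha,\alpha)/2}$. Let $U_L$ be the subalgebra generated by $E_\alpha$, $F_\alpha$ and the Cartan part. Put
$$P'=P+\Z\tfrac\alpha2=\Z\tfrac\alpha2\oplus\Lambda,\qquad\Lambda=\{\mu\in P':(\mu,\alpha)=0\}.$$
Let $\cD$ be the category of finite-dimensional $P'$-graded $U_L$-modules of type $1$. As a monoidal category it is $\Rep_p(SL(2))\boxtimes\mathrm{Vec}_\Lambda$. Its simple objects are $V_{m,\mu}=V_m\boxtimes\mu$, with $\dim V_m=m+1$, and we call $\mu$ the \emph{charge}. Let $\cL\subset\cD$ be the subcategory of modules with weights in $P$. Restriction is a monoidal functor $\cC\to\cL$, and every simple object of $\cL$ is a summand of a restriction.

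Let $\Sigma$ be the set of pairs $i=(\beta,\pm)$, where $\beta\neq\alpha$ is a simple root. Put
$$d_i=-\langle\beta,\alpha^\vee\rangle\in\{0,1\},\qquad w_i=d_i+2,$$
$$X_{(\beta,+)}=\mathrm{ad}(U_L)E_\beta,\qquad X_{(\beta,-)}=\mathrm{ad}(U_L)(F_\beta K_\beta).$$
By the Serre relations $X_i\simeq V_{d_i,\mu_i}$, where the charges $\mu_i=\pm(\beta+d_i\alpha/2)$ are pairwise distinct. We fix such isomorphisms.

For $x\in X_i$ we have $\Delta(x)=x\ot1+x_{(-1)}\ot x_{(0)}$ with $x_{(-1)}\ot x_{(0)}\in U_L\ot X_i$, and this makes $X_i$ a Yetter--Drinfeld module over $U_L$. It therefore has a half-braiding
$$\sigma_Y:X_i\ot Y\to Y\ot X_i,\qquad x\ot v\mapsto x_{(-1)}v\ot x_{(0)}\qquad(Y\in\cD).$$
For $W\in\cC$, the action $a_W:X_i\ot W\to W$ is a morphism in $\cL$, and
\begin{equation}\label{leib}
a_{W\ot W'}=a_W\ot1+(1\ot a_{W'})(\sigma_W\ot1).
\end{equation}
For $Y=V_{0,\mu}$, the map $\sigma_Y$ is $q^{(\beta,\mu)}$ times the flip. For $Y=V_{1,0}$, it is an automorphism of $V_1^{\ot(d_i+1)}$, and we let $\lambda_i\neq0$ be its eigenvalue on the summand $V_{d_i+1}$.

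We now choose the data for a fibre functor. For each $i=(\beta,\pm)$ take a non-zero finite-dimensional vector space $A_i$ with a basis $\{a\}$, and a second space $A_i'$ with a corresponding basis $\{a'\}$. Take a character $\xi_i:\Lambda\to\C^*$ and a scalar $\kappa_i$ such that
\begin{equation}\label{res}
\xi_i(\mu)^{w_i}=q^{(\beta,\mu)}\quad(\mu\in\Lambda),\qquad\kappa_i\lambda_i\xi_i(\mu_i)=-1 .
\end{equation}
This is possible because $\Lambda$ is free. Take also an injective character $\eta:\Lambda\to\C^*$. Put
$$U=\bigoplus_{i\in\Sigma}(A_i\oplus A_i')\oplus\langle y,y',z,z'\rangle,$$
$$\epsilon=\sum_i\sum_a(a\ot a'+\kappa_i\,a'\ot a)+y\ot y'+y'\ot y+z\ot z'+\kappa\,z'\ot z\ \in U\ot U,$$
where $\kappa\in\C^*$ is a solution of
$$\sum_i(\dim A_i)(\kappa_i+\kappa_i^{-1})+2+\kappa+\kappa^{-1}=-p-p^{-1}.$$

By \cite[Theorem 1.1]{Bi1}, this equation ensures that there is a fibre functor $\Omega_0$ on $\Rep_p(SL(2))$ with $\Omega_0(V_1)=U$. It sends the basic morphisms $V_0\to V_1\ot V_1\to V_0$ to $\epsilon$ and to the inverse bilinear form $\epsilon^{-1}$. Its Hopf algebra $\cB$ is the universal one preserving $\epsilon$ and $\epsilon^{-1}$ \cite{DVL}. As a subspace of $U\ot U$, $\Omega_0(V_2)$ is the kernel of $\epsilon^{-1}$. With the Cartan product,
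$$S=\bigoplus_{m\geq0}\Omega_0(V_m)=\C\langle U\rangle/(\epsilon).$$
We write $S_m=\Omega_0(V_m)$.

Every linear map of $U$ fixing $\epsilon$ defines a monoidal automorphism of $\Omega_0$. For $\mu\in\Lambda$, let $\chi_\mu$ be the one which acts by $\xi_i(\mu)$ on $A_i$, by $\eta(\mu)$ on $y$ and $z$, and by the inverse scalars on the primed vectors. Define a fibre functor $\Omega$ on $\cD$ by $\Omega(Y)=\Omega_0(Y)$, with tensor structure
$$\Omega(Y)\ot\Omega(Y')\to\Omega(Y\ot Y'),\qquad v\ot v'\mapsto v\ot\chi_\mu(v')\qquad(Y\text{ of charge }\mu).$$
We use this map to identify the two spaces. We keep the notation $\sigma$, $a$, $c$ for the images of these morphisms under $\Omega$.

The Hopf algebra of $\Omega$ is a crossed product $\widetilde\cH=\cB\rtimes\Lambda$. Let $\cH_L\subset\widetilde\cH$ be the Hopf algebra of its restriction to $\cL$.

\begin{defi}
We denote by $\cH=\cH(0)$ the Hopf algebra of the fibre functor $\cC\to\cL\xrightarrow{\Omega}\mathrm{Vec}$, and by $\pi:\cH\to\cH_L$ the natural surjection.
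\end{defi}

Give degree $1$ to the $A_i$, degree $-1$ to the $A_i'$, and degree $0$ to $y,y',z,z'$. The corresponding one-parameter group fixes $\epsilon$ and commutes with the $\chi_\mu$, so it acts by monoidal automorphisms of $\Omega$. Hence all the spaces $\Omega(Y)$, and all the Hopf algebras above, are graded by \emph{degree}, and morphisms of $\cD$ have degree $0$. The degrees in $\Omega(V_{m,\mu})$ lie in $[-m,m]$. In the same way we define the \emph{$y$-degree}, equal to $1$ on $y$, to $-1$ on $y'$, and to $0$ on the other basis vectors.

Given a braiding $b$ on $\cL$, call a subspace $Z\subset\Omega(Y)$ \emph{$b$-stable} if $b(Z\ot\Omega(Y'))=\Omega(Y')\ot Z$ for all $Y'\in\cL$. The next lemma is the rank one case of Theorem \ref{T1}.

\begin{lemma}\label{Levi}
Let $b$ be a braiding on $\cL$ and let $Y\in\cL$. Every $b$-stable subspace of $\Omega(Y)$ is of the form $\Omega(N)$ for a subobject $N\subset Y$. In particular it is graded.
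\end{lemma}

\begin{proof}
The $R$-form attached to $b$ makes each $\Omega(Y)$ an $\cH_L$-module, naturally in $Y$ and compatibly with tensor products and duals. The submodules are the $b$-stable subspaces. So it suffices to show that the modules $\Omega(Y)$, for $Y$ simple, are simple and pairwise non-isomorphic.

Let $Y=V_{m,\mu}$, and let $0\neq Z\subsetneq S_m$ be stable. Passing to the associated graded subspace, we may assume that $Z$ is graded by $y$-degree. The object $V_{2,0}$ lies in $\cL$, and $V_{m+2,\mu}$ occurs once in $Y\ot V_{2,0}$. Hence $b$ intertwines the two Cartan products up to a non-zero scalar, and $ZS_2=S_2Z$ in $S$.

Order the letters so that $z$ is the largest. The leading word $zz'$ of $\epsilon$ does not overlap itself, so the words not containing $zz'$ form a basis of $S$ by the diamond lemma \cite{Be}. Multiplication by $y$, on either side, sends basis words injectively to basis words. Let $Z_+$ be the part of $Z$ of highest $y$-degree. Then $Z_+y^2=y^2Z_+$, and therefore $Z_+y^{2m}=y^{2m}Z_+$. The only word of length $3m$ which begins and ends with $y^{2m}$ is $y^{3m}$. Thus $y^m\in Z$, and likewise $y'^m\in Z$.

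The same argument applies to the annihilator of $Z$, which is a non-zero graded stable subspace of $\Omega(Y^*)$. So this annihilator contains the line of $y$-degree $-m$. That line pairs non-trivially with $y^m$, a contradiction. Hence $\Omega(Y)$ is simple.

Suppose now that $Y,Y'$ are simple and that the modules $\Omega(Y),\Omega(Y')$ are isomorphic. Then $\Omega(Y'\ot Y^*)$ has a non-zero invariant vector. By the first part, $\Omega(Y'')$ is the trivial module for some simple summand $Y''$ of $Y'\ot Y^*$. It has dimension $1$, so $Y''=V_{0,\mu}$. Its braiding with $V_{2,0}$ is a scalar multiple of $\chi_\mu$ on $S_2$. Evaluating on $y^2$ and $y'^2$ gives $\eta(\mu)^4=1$, so $\mu=0$ and $Y\simeq Y'$.
\end{proof}

\section{The twist $J(\theta)$}

In this section and in the appendix we assume that $\langle P,\alpha^\vee\rangle=\Z$. If this fails, then $\alpha$ is orthogonal to the other simple roots and $P'$ is the character lattice of a double cover of $G$. In that case we construct the twist for the cover and restrict it to $\cC$.

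Fix a family $\theta=(\theta_i)_{i\in\Sigma}$, where $\theta_i\in A_i^{\ot w_i}$ is invariant under the cyclic shift. Note that $\Omega(X_i)=U^{\ot d_i}$.

\begin{lemma}\label{tau}
For each $i\in\Sigma$ there are linear maps $\tau^i_Y:\Omega(Y)\to\Omega(Y)\ot\Omega(X_i)$, natural in $Y\in\cD$ and of degree $w_i$, such that
\begin{equation}\label{leib2}
\tau^i_{Y\ot Y'}=1\ot\tau^i_{Y'}+(1\ot\sigma_{Y'})(\tau^i_Y\ot1).
\end{equation}
They vanish for $Y=V_{0,\mu}$. On $U=\Omega(V_{1,0})$, the map $\tau^i$ kills the basis vectors outside $A_i'$ and satisfies $\sum_aa\ot\tau^i(a')=\theta_i$. If $\theta_i\neq0$, then $\tau^i_{V_{2,0}}\neq0$.
\end{lemma}

\begin{proof}
Write $\tau=\tau^i$. The half-braiding makes $\Omega(X_i)$ a right $\widetilde\cH$-module. A natural family satisfying \eqref{leib2} is the same as a module structure on $\Omega(X_i)\oplus\C$ which is an extension of the trivial module by $\Omega(X_i)$. We have prescribed it on the generators of $\cB\rtimes\Lambda$, and must check the relations. Those of the group $\Lambda$ hold because $\tau$ vanishes on the $V_{0,\mu}$.

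The functor $\Omega$ sends the flip $V_{0,\mu}\ot V_{1,0}\to V_{1,0}\ot V_{0,\mu}$ to $\chi_\mu$. It sends $\sigma_{V_{0,\mu}}$ to $q^{(\beta,\mu)}\chi_\mu^{-1}$. So the cross relation reads
$$(\chi_\mu\ot\chi_\mu)\,\tau\,\chi_\mu^{-1}=q^{(\beta,\mu)}\tau\quad\text{on }U.$$
The left side is $\xi_i(\mu)^{w_i}\tau$, so the relation holds by \eqref{res}.

The relation preserving $\epsilon$ reads
$$(1\ot\tau)\epsilon+(1\ot\sigma)(\tau\ot1)\epsilon=0 .$$
The first term is $\theta_i$. The tensor $(\tau\ot1)\epsilon$ is $\kappa_i$ times the cyclic shift of $\theta_i$, hence equals $\kappa_i\theta_i$. Since $A_i$ is isotropic, $A_i^{\ot(d_i+1)}$ lies in $\Omega_0(V_{d_i+1})$. Taking the tensor structure of $\Omega$ into account, $\sigma$ acts on it by $\lambda_i\xi_i(\mu_i)$. So the second term is $-\theta_i$, again by \eqref{res}.

The relation just checked says that the matrix of generators of $\cB$ has a certain one-sided inverse. In a finite-dimensional representation this inverse is two-sided, which is the relation preserving $\epsilon^{-1}$.

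The degree of $\tau$ is $w_i$ on the generating objects, hence on all objects. Finally $y\ot a'\in\Omega(V_{2,0})$ and $\tau(y\ot a')=y\ot\tau(a')$.
\end{proof}

Let $C^n=(\cH^{\ot n})^*$ be the algebra of natural endomorphisms of $\Omega(W_1)\ot\dots\ot\Omega(W_n)$, for $W_1,\dots,W_n\in\cC$, with the topology of pointwise convergence. With the Hochschild differential $\partial$ for trivial coefficients, $C^\bullet$ is a complex. Define $t^i\in C^2$, of degree $w_i$, by
$$t^i_{W,W'}=(1\ot a_{W'})(\tau^i_W\ot1).$$
By \eqref{leib} and \eqref{leib2},
$$t^i_{W\ot W',W''}-1\ot t^i_{W',W''}=(1\ot1\ot a_{W''})(1\ot\sigma_{W'}\ot1)(\tau^i_W\ot1\ot1)=t^i_{W,W'\ot W''}-t^i_{W,W'}\ot1 .$$
Thus $\partial t^i=0$.

To control the obstructions we introduce a filtration. For $x\in\Omega(X_i)$ let $e(x)=a(x\ot-)\in\cH^*$. A \emph{word of weight $j$} is a product $e(x_1)\cdots e(x_r)$, with $x_k\in\Omega(X_{i_k})$ and $\sum_kw_{i_k}=j$. Regard $\cH_L^*$ as a subalgebra of $\cH^*$. Let $\cF_j\subset\cH^*$ be the closed span of the products $uh$, where $u$ is a word of weight at most $j$ and $h\in\cH_L^*$. Let $\cF_jC^n$ be the closed span of the $\cF_{j_1}\ot\dots\ot\cF_{j_n}$ with $j_1+\dots+j_n=j$.

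Since $a$ is a morphism in $\cL$, we have $\cH_L^*\,e(\Omega(X_i))\subset e(\Omega(X_i))\,\cH_L^*$. So these are algebra filtrations. By \eqref{leib} we have $\Delta e(x)\in\cF_{w_i}C^2$, so the filtrations are preserved by the coface maps, and hence by $\partial$. Put
$$K^n_\ell=\{f\in\cF_\ell C^n: f\text{ has degree }\ell\}.$$
Then $K^n_\ell K^n_{\ell'}\subset K^n_{\ell+\ell'}$, and $t^i\in K^2_{w_i}$.

\begin{lemma}\label{acyclic}
For $\ell\geq4$, the complex $K^\bullet_\ell$ is acyclic.
\end{lemma}

The proof is in the appendix. We can now construct the twist.

\begin{theo}\label{twist}
There is an element $J=1+\sum_{\ell\geq2}J_\ell$, with $J_\ell\in K^2_\ell$, such that
$$J_2=\sum_{w_i=2}t^i,\qquad J_3=\sum_{w_i=3}t^i,$$
\begin{equation}\label{tw}
J_{W\ot W',W''}(J_{W,W'}\ot1)=J_{W,W'\ot W''}(1\ot J_{W',W''}).
\end{equation}
It is unique up to gauge equivalence.
\end{theo}

\begin{proof}
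On given objects, any such series is a finite sum and is unipotent. The series $1+\sum_{\ell\geq2}f_\ell$ with $f_\ell\in K^n_\ell$ form a group. In degrees at most $3$, equation \eqref{tw} says that $J_2$ and $J_3$ are cocycles, which we have checked.

Let $\ell\geq4$, and suppose that $J$ satisfies \eqref{tw} in degrees less than $\ell$. Let $\Phi$ be the inverse of the left side of \eqref{tw} times the right side. Then $\Phi=1+\Phi_\ell+(\text{higher degrees})$, with $\Phi_\ell\in K^3_\ell$. As $\Phi$ is the associator obtained by twisting with $J$, it satisfies the pentagon equation, whose part of degree $\ell$ is $\partial\Phi_\ell=0$. By Lemma \ref{acyclic}, $\Phi_\ell=-\partial f$ with $f\in K^2_\ell$. Then $J+f$ satisfies \eqref{tw} in degrees at most $\ell$. This proves existence.

If two solutions agree in degrees less than $\ell\geq4$, their difference in degree $\ell$ is a cocycle. It is therefore $\partial g$ for some $g\in K^1_\ell$, and it is removed by the gauge transformation $1\pm g$. The product of these transformations over all $\ell$ is finite on each object.
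\end{proof}

Since $\Omega(\mathbf 1)$ has degree $0$, we have $J_{\mathbf 1,\mathbf 1}=1$, and then \eqref{tw} shows that $J$ is normalized. So composing the tensor structure of $\Omega$ with $J$ gives a new fibre functor $\Omega^J$ on $\cC$.

\begin{defi}
We denote by $\cH(\theta)$ the Hopf algebra of $\Omega^J$.
\end{defi}

Its finite-dimensional comodules form the category $\cC$, so it is a $G$-deformation. Their braiding is $c^J=J^{-1}cJ$.

\section{Self-dual $G$-deformations}

In this section all the $\theta_i$ are non-zero. Let $b$ be either the braiding $c$ or the reverse braiding, and put $b^J=J^{-1}bJ$.

Decompose $W'\in\cC$ according to the charge, and keep only the components of $b_{W,W'}$ which preserve the charge of $W'$. We call this taking the \emph{Levi part}. In the quasi-$R$-matrix, it keeps the terms whose weight is a multiple of $\alpha$. So the Levi part of $b$ is a braiding $b_L$ of $\cL$.

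\begin{prop}\label{stable}
Let $W\in\cC$, and let $Z\subset\Omega(W)$ be a subspace such that $b^J(Z\ot\Omega(W'))=\Omega(W')\ot Z$ for all $W'\in\cC$. Then $Z=\Omega(N)$ for a subobject $N$ of $W$ in $\cC$.
\end{prop}

\begin{proof}
Let $Z_0$ be the span of the terms of lowest degree of the elements of $Z$. Since $b^J=b+(\text{positive degrees})$, we have
\begin{equation}\label{z0}
b(Z_0\ot\Omega(W'))=\Omega(W')\ot Z_0 .
\end{equation}
Taking Levi parts, we see that $Z_0$ is $b_L$-stable. By Lemma \ref{Levi}, $Z_0=\Omega(N)$ for a subobject $N$ of $W$ in $\cL$.

Choose a complement $N'$ in $\cL$, and let $\rho,\rho'$ be the projections onto $\Omega(N)$ and $\Omega(N')$. Then $Z$ is the graph of a map $\psi=\sum_{k\geq1}\psi_k:\Omega(N)\to\Omega(N')$, where $\psi_k$ has degree $k$. The hypothesis gives
\begin{equation}\label{graph}
\bigl(1\ot(\rho'-\psi\rho)\bigr)\,b^J\,\bigl((1+\psi)\ot1\bigr)=0\quad\text{on }\Omega(N)\ot\Omega(W').
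\end{equation}

We shall use the following observation twice. \emph{A map $\Omega(N)\to\Omega(N')$ of positive degree which commutes with $b_L$ is zero.} Indeed, its graph is $b_L$-stable, hence graded by Lemma \ref{Levi}.

The Levi part of \eqref{graph} in degree $1$ says that $\psi_1$ commutes with $b_L$. So $\psi_1=0$.

Now let $k\in\{2,3\}$. The part of $b^J$ of degree $k$ is $bJ_k-J_kb$. The first leg of $J_k$ lies in $\cH_L^*$, so it preserves $\Omega(N)$. Together with \eqref{z0}, this shows that $bJ_k$ contributes nothing to \eqref{graph} in degree $k$. The first leg of $J_k$ also preserves charges, so the Levi part of $J_kb$ is $J_kb_L$. As $\psi_1=0$, the Levi part of \eqref{graph} in degree $k$ is
\begin{equation}\label{key}
b_L(\psi_k\ot1)b_L^{-1}-1\ot\psi_k=(1\ot\rho')J_k\quad\text{on }\Omega(W')\ot\Omega(N).
\end{equation}

Put $M=N'\ot N^*$, so that $\Omega(M)=\mathrm{Hom}(\Omega(N),\Omega(N'))$. The action $X_i\ot N\to W$, followed by the projection onto $N'$, corresponds to a morphism $f_i:X_i\to M$ in $\cL$. By naturality of $b_L$, equation \eqref{key} becomes
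$$b_L(\psi_k\ot v)-v\ot\psi_k=\sum_{w_i=k}(1\ot f_i)\,\tau^i(v),\qquad v\in\Omega(W').$$
Fix $i$ with $w_i=k$, and project $M$ onto its isotypic component of type $X_i$. This projection commutes with $b_L$, and it kills the terms $f_{i'}$ with $i'\neq i$. It also kills $\psi_k$, because $\psi_k$ has degree $d_i+2$ while the degrees in $\Omega(X_i)$ are at most $d_i$. Hence $(1\ot f_i)\tau^i_{W'}=0$ for all $W'$.

By Lemma \ref{tau}, $\tau^i_{W'}\neq0$ if $W'$ contains $V_{2,0}$. So $f_i$ is not injective, and $f_i=0$ because $X_i$ is simple. Thus $N$ is preserved by all the $X_i$. These generate $U_q(\mathfrak g)$ together with $U_L$, so $N$ is a subobject of $W$ in $\cC$.

We may now choose $N'$ in $\cC$ as well. By naturality of $b^J$, equation \eqref{graph} then says that $\psi$ commutes with $b^J$. If $\psi$ were non-zero, its term of lowest degree would commute with $b$, hence with $b_L$, contradicting the observation. So $Z=\Omega(N)$.
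\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $H=\cH(\theta)$ with all $\theta_i\neq0$, and let $r$ be its $R$-form:
$$c^J(v\ot v')=v'_{(0)}\ot v_{(0)}\,r(v_{(1)},v'_{(1)}).$$
Suppose that $r(x,-)=0$. Write $x=\phi(v_{(0)})v_{(1)}$, with $v\in\Omega(W)$ and $\phi\in\Omega(W)^*$ for some $W\in\cC$. The functionals $r(-,x')$, for $x'\in H$, form a unital subalgebra of $H^*$. Let $Z$ be the submodule of $\Omega(W)$ that $v$ generates under this subalgebra. Then $\phi(Z)=0$, and $Z$ satisfies the hypothesis of Proposition \ref{stable} with $b=c$. So $Z$ is a subcomodule containing $v$, and $x=0$. The other variable is treated in the same way with the reverse braiding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(1) Suppose that $\Omega^J$ is restriction to a proper parabolic subalgebra, or to a proper closed subgroup when $q=1$, followed by a fibre functor $\Omega'$. Some $W\in\cC$ contains a line $N$ which is stable under the subalgebra or subgroup, but is not a subobject in $\cC$. In the first case take a suitable extremal weight line, and in the second use Chevalley's theorem. One of the two braidings maps $N\ot W'$ onto $W'\ot N$ for all $W'$. By Proposition \ref{stable}, $\Omega'(N)=\Omega'(N_1)$ for a subobject $N_1$ of $W$ in $\cC$. Since $\Omega'$ is exact and faithful, $N=N_1$, a contradiction.

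(2) Take $G=GL(N)$ with the standard form on $P=\Z^N$, and let $W$ be the vector representation. Then $R=c^J_{W,W}$ is a Hecke symmetry of rank $N$ on $V=\Omega(W)$. Suppose that $R(Z\ot V)=V\ot Z$. Then $Z$ is stable under braiding with all tensor powers of $W$ and their summands. This includes the determinant, hence also its inverse, and so all objects of $\cC$. By Proposition \ref{stable}, $Z=0$ or $Z=V$. The other condition is handled by the reverse braiding.
\end{proof}

\section{$GL(3)$-deformations}

Let $G=GL(3)$, $\alpha=(1,-1,0)$ and $\beta=(0,1,-1)$. Then $\Sigma=\{+,-\}$ and $w_\pm=3$. The lattice $\Lambda$ has basis $\nu=(\frac12,\frac12,0)$ and $\nu'=(0,0,1)$. The weight $\delta=2\nu+\nu'$ of the determinant is primitive in $\Lambda$ and orthogonal to $\beta$. So in \eqref{res} we may require
$$\xi_+(\delta)=\xi_-(\delta)=\omega:=e^{2\pi\sqrt{-1}/3}.$$
Take $A_+=\C^m$ and $A_-=\C$. Fix $\theta_-\neq0$, and write $\theta$ for $\theta_+$.

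The vector representation $W$ restricts to $V_{1,\nu}\oplus V_{0,\nu'}$. Hence
$$V=\Omega(W)=U\oplus\C v_0,\qquad\dim V=2m+7 .$$
Here $J_2=0$, so the first obstruction has degree $6$, and we can take $J_4=J_5=0$. Operators on $V\ot V$ have degree at most $4$. Writing $R_0=c_{W,W}$ and $t=t^++t^-$, we obtain the explicit formula
\begin{equation}\label{R}
R(\theta)=R_0+R_0t-tR_0 .
\end{equation}
The operator $t^+$ maps $U\ot v_0$ to $U\ot U$, and $t^-$ maps $U\ot U$ to $U\ot v_0$. Both vanish on the other blocks of $V\ot V$.

\begin{proof}[Proof of Theorem \ref{T2}]
Self-duality and irreducibility were proved in Section 4. The group $GL(A_+)$ acts on $U$, fixing $\epsilon$ and commuting with the $\chi_\mu$. It therefore acts by monoidal automorphisms of $\Omega$, and carries the cocycle attached to $\theta$ to the one attached to the image of $\theta$. By \eqref{R} and Theorem \ref{twist}, tensors in the same orbit give conjugate Hecke symmetries and isomorphic Hopf algebras.

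Conversely, let $g\in GL(V)$ conjugate $R(\theta)$ to $R(\theta')$. The braiding of the determinant line with $V$ is an operator on $V$ which is determined by the Hecke symmetry. Operators on $V$ have degree at most $2$, so $J$ does not change it. It is therefore a fixed scalar multiple of $\chi_\delta$, for both $\theta$ and $\theta'$, and $g$ commutes with $\chi_\delta$. The eigenspaces of $\chi_\delta$ are
$$\C v_0,\qquad A=A_+\oplus A_-,\qquad A'=A'_+\oplus A'_-,\qquad\langle y,z\rangle,\qquad\langle y',z'\rangle,$$
with the distinct eigenvalues $1,\omega,\omega^2,\eta(\delta),\eta(\delta)^{-1}$. So $g$ preserves $U$, $\C v_0$ and the degree.

It follows that $g\ot g$ commutes with $R_0$, which is the part of \eqref{R} of degree $0$. The eigenspace of $R_0$ in $U\ot U$ for the eigenvalue $-q^{-1}$ is spanned by $(1\ot\chi_\nu^{-1})\epsilon$. Let $\epsilon_A$ be the component of this vector in $A\ot A'$. Then $g\ot g$ preserves the line $\C\epsilon_A$.

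Consider the block of $R(\theta)$ from $v_0\ot U$ to $U\ot U$, regarded as a map $T_\theta:U\to U\ot U$. By \eqref{R}, it is $-t^+$ composed with the block of $R_0$ from $v_0\ot U$ to $U\ot v_0$. The latter is a non-zero multiple of $\chi_{\nu'}$. All the $\chi_\mu$ are scalar on $A_+$ and on $A_+'$. Hence $T_\theta$ is a non-zero multiple of $\tau^+_{V_{1,0}}$, and $(1\ot T_\theta)\epsilon_A$ is a non-zero multiple of $\theta$.

Since $g$ carries $T_\theta$ to a multiple of $T_{\theta'}$, the tensor $\theta'$ is a non-zero multiple of $g^{\ot3}\theta$. Let $B$ be the smallest subspace with $\theta\in B^{\ot3}$. Then $B$ and $gB$ both lie in $A_+$. Extending $g|_B$ to an element of $GL(A_+)$ and rescaling it, we see that $\theta$ and $\theta'$ lie in the same orbit. This proves (1).

An isomorphism $\cH(\theta)\to\cH(\theta')$ induces an automorphism of the representation semi-ring of $GL(3)$. Such an automorphism comes from an automorphism of the group \cite{KLV}, so it sends $W$ to $W$ or to $W^*$. In the first case the isomorphism respects the decomposition of $V\ot V$ into two simple comodules. It therefore conjugates $R(\theta)$ to $R(\theta')$, and the orbits agree by (1). Two isomorphisms of the second kind with the same source differ by one of the first kind. So at most two orbits give the same Hopf algebra.
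\end{proof}

\appendix
\section*{Appendix: proof of Lemma \ref{acyclic}}
\setcounter{section}{1}
\setcounter{theo}{0}

We first bound the degrees in the homology of the Levi factor. We then reduce the lemma to this bound by passing to an associated graded algebra. Say that a graded vector space has \emph{width at most $d$} if its degrees lie in $[-d,d]$.

We use the following result \cite[Theorem 5.1]{Bi3}. The trivial right $\cB$-module has a resolution
$$0\to\cB\to(U^*\ot U)\ot\cB\to(U^*\ot U)\ot\cB\to\cB\to\C\to0$$
by free Yetter--Drinfeld modules. The maps are colinear, and our grading is defined by characters of $\cB$. So the maps have degree $0$.

\begin{lemma}\label{width}
If $M$ is a graded left $\cH_L$-module of width at most $d$, then $\Tor^{\cH_L}_*(\C,M)$ has width at most $d+2$.
\end{lemma}

\begin{proof}
Choose $\lambda\in P$ with $\langle\lambda,\alpha^\vee\rangle=1$, and put $\gamma=\lambda-\alpha/2\in\Lambda$. This is a group-like element of $\widetilde\cH$ of degree $0$. Either $\widetilde\cH=\cH_L$ or $\widetilde\cH=\cH_L\oplus\gamma\cH_L$. So $\widetilde M=\widetilde\cH\ot_{\cH_L}M$ has width at most $d$, and
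$$\Tor^{\cH_L}_*(\C,M)=\Tor^{\widetilde\cH}_*(\C,\widetilde M).$$
The right side is the abutment of the Hochschild--Serre spectral sequence $H_*(\Lambda,\Tor^{\cB}_*(\C,\widetilde M))$. By the resolution above, $\Tor^{\cB}_*(\C,\widetilde M)$ has width at most $d+2$. The action of $\Lambda$ preserves the degree, and the result follows.
\end{proof}

Put $I_0=\cH$, and let $I_{j+1}\subset\cH$ be the annihilator of $\cF_j$. These are graded subspaces, and $I_1=\ker\pi$. From $\Delta(\cF_j)\subset\cF_jC^2$ we get $I_jI_k\subset I_{j+k}$. So
$$\cG=\bigoplus_{j\geq0}\cG_j,\qquad\cG_j=I_j/I_{j+1},$$
is an algebra with $\cG_0=\cH_L$. It has two gradings, the degree and the \emph{weight} $j$.

\begin{lemma}\label{free}
There are graded subspaces $N_j\subset\cG_j$ such that multiplication $N_j\ot\cH_L\to\cG_j$ is bijective. Moreover $N_j$ embeds, as a graded space, in the dual of
$$\bigoplus_{w_{i_1}+\dots+w_{i_r}=j}\Omega(X_{i_1})\ot\dots\ot\Omega(X_{i_r}).$$
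\end{lemma}

\begin{proof}
Since $\cF_j\cH_L^*\subset\cF_j$, the algebra map $(\mathrm{id}\ot\pi)\Delta$ sends each $I_j$ into $I_j\ot\cH_L$. Hence $\cG_j$ is a right Hopf module over $\cH_L$. Let $N_j$ be its space of coinvariants. The first assertion is the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mo}.

Let $f\in N_j$. If $u$ is a word of weight $j$ and $h\in\cH_L^*$, then $\langle uh,f\rangle=h(1)\langle u,f\rangle$. So $f$ is determined by its values on the words of weight $j$, which gives the embedding.
\end{proof}

\begin{lemma}\label{tor}
The part of weight $j$ of $\Tor^{\cG}_*(\C,\C)$ has width at most $3$ if $j\leq3$, and at most $j-2$ if $j\geq4$.
\end{lemma}

\begin{proof}
Let $\cG_+=\bigoplus_{j>0}\cG_j$, and put
$$M_s=\underbrace{\cG_+\ot_{\cH_L}\dots\ot_{\cH_L}\cG_+}_{s}\ot_{\cH_L}\C .$$
The relative bar construction gives a resolution of $\C$ by the modules $\cG\ot_{\cH_L}M_s$. As $\cG$ is free as a right $\cH_L$-module, there is a spectral sequence
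$$\Tor^{\cH_L}_*(\C,M_s)\Longrightarrow\Tor^{\cG}_{*+s}(\C,\C),$$
compatible with weight and degree.

By Lemma \ref{free}, the part of weight $j$ of $M_s$ is a sum of spaces $N_{j_1}\ot\dots\ot N_{j_s}$ with $j_1+\dots+j_s=j$. It therefore embeds in a sum of duals of spaces $\Omega(X_{i_1})\ot\dots\ot\Omega(X_{i_r})$ with $\sum_kw_{i_k}=j$. Such a space has width at most $\sum_kd_{i_k}=j-2r$.

If $j\leq3$, this bound is at most $1$. If $j\geq4$, then $r\geq2$ because $w_i\leq3$ for all $i$, so the bound is at most $j-4$. We conclude by Lemma \ref{width}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{acyclic}]
Filter the bar complex $\cH^{\ot\bullet}$, which computes $\Tor^{\cH}_*(\C,\C)$, by the subcomplexes
$$I^{(n)}_j=\sum_{j_1+\dots+j_n=j}I_{j_1}\ot\dots\ot I_{j_n}.$$
Choosing complements of $I_{k+1}$ in $I_k$ for $k\leq\ell$, one sees that $\cF_\ell C^n$ is the dual of $\cH^{\ot n}/I^{(n)}_{\ell+1}$. This quotient complex has a finite filtration whose successive quotients are the parts of weight $j=0,\dots,\ell$ of the bar complex of $\cG$.

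Let $\ell\geq4$. By Lemma \ref{tor}, the homology of each successive quotient has width at most $\max(3,\ell-2)$, which is less than $\ell$. So the quotient complex is acyclic in degrees $\ell$ and $-\ell$. The complex $K^\bullet_\ell$ is the dual of one of these two homogeneous parts, and is therefore acyclic.
\end{proof}

\end{document}
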